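\documentclass[11pt]{article}
\usepackage{a4wide,cite,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\pf}{\noindent{\em Proof.} }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\parskip 3pt

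\noindent
{\LARGE The level sets of the extended Lotka-Volterra lattice\\[3mm]
and compactified Jacobi varieties}
\\[6mm]
\begin{small}
\textbf{Abstract:}
We prove that the periodic extended Lotka-Volterra lattice LV($N,L$) is algebraic completely integrable for all $N\geq 2$ and $L\geq 2N-1$, as Inoue conjectured. We also describe every level set on which no dynamical variable vanishes, with no genericity assumption. Each has the expected dimension. It is smooth exactly when the spectral curve is smooth, and is then the Jacobi variety with $L$ distinct translates of the theta divisor removed. It is irreducible exactly when the curve is smooth along its toric boundary, and is then an open subset of the compactified Jacobi variety. When variables vanish the flows remain linear, but the dimension can jump.
\end{small}

\section{Introduction}

The algebro-geometric method for integrable lattices \cite{Kri,vMM} attaches to a point of the phase space a spectral curve and a line bundle on it. The curve records the integrals of motion, and the line bundle moves linearly. Accordingly, a Liouville integrable polynomial system is called {\em algebraic completely integrable} if its general level set is a Zariski open subset of an abelian variety, on which the Hamiltonian vector fields of the integrals are translation invariant \cite{AMV}. This notion says nothing about special level sets.

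Our subject is the extended Lotka-Volterra (or Bogoyavlensky) lattice LV($N,L$) \cite{Bogo},
\begin{equation}\label{LV}
 \frac{\mathrm{d}V_n}{\mathrm{d}s}=2V_n\sum_{k=1}^{N-1}(V_{n+k}-V_{n-k}),
 \qquad n\in\Z/L\Z .
\end{equation}
It has the Hamiltonian $H_1=\sum_n V_n$ with respect to
\begin{equation}\label{bracket}
 \{V_n,V_m\}=2V_nV_m\sum_{k=1}^{N-1}(\delta_{m,n+k}-\delta_{m,n-k}).
\end{equation}
We assume $N\geq2$ and $L\geq 2N-1$. This covers all nontrivial cases, since \eqref{LV} depends only on $N$ modulo $L$ and is unchanged by $N\mapsto L+1-N$.

Fernandes and Vanhaecke \cite{FV} proved that LV($2,L$) is algebraic completely integrable, and that $L$ translates of the theta divisor are missing from its general level set. Inoue \cite{Inoue}, continuing \cite{Inoue0}, established algebraic complete integrability for $N=2,3$ and for $N(N-1)\,|\,L$, and conjectured it for all $N$.

A general theory of dimer integrable systems has appeared since then, and the Lax matrix of \eqref{LV} is a Kasteleyn matrix of a hexagonal graph on a torus. Goncharov and Kenyon \cite{GK} proved integrability on generic symplectic leaves of such models. Fock \cite{Fock} and George, Goncharov and Kenyon \cite{GGK} proved that the spectral map is birational. See also \cite{ILP} for generic level sets of a related discrete system, and \cite{GHZ} for compactified Jacobians with generic boundary data. Much of what we prove about the {\em general} level set could be extracted from these works and \cite{vMM}, although we have not found this done for LV($N,L$). Singular level sets have been studied for the Mumford and Beauville systems \cite{Beau,IVY1,Izo}. To our knowledge, the results below on {\em all} level sets of LV($N,L$), including those with coinciding Casimir functions, are new.

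To state them, put
\[
 p=N-1,\qquad d=\gcd(N,L),\qquad e=\gcd(p,L),\qquad g=\tfrac12(L+1-d-e).
\]
The Casimir functions are
\[
 a_i=\prod_{n\equiv i \bmod d}V_n \quad (i\in\Z/d\Z),\qquad
 b_j=\prod_{n\equiv j \bmod e}V_n \quad (j\in\Z/e\Z).
\]
The spectral curve supplies $g$ further integrals $H_j$, $j\in J$ (\S2.2). Together they form the map
\[
 \mu=(a,b,H):\ \C^L\longrightarrow
 \Sigma=\bigl\{(a,b)\in\C^{d+e}\ \big|\ \textstyle\prod a_i=\prod b_j\bigr\}\times\C^g .
\]
For $c\in\Sigma$ let $\cM_c=\mu^{-1}(c)$, with its scheme structure, and let $X_c$ be the spectral curve. It is an integral curve of arithmetic genus $g$ in a toric surface. Let $\Sigma^\times\subset\Sigma$ be the open set $\prod a_i\neq0$, so that $\mu^{-1}(\Sigma^\times)=(\C^\times)^L$.

\begin{theorem}\label{main}
LV($N,L$) is algebraic completely integrable for all $N\geq2$ and $L\geq2N-1$. Moreover, the following hold for every $c\in\Sigma^\times$.

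(i) $\cM_c$ is nonempty of pure dimension $g$. Thus $\mu:(\C^\times)^L\to\Sigma^\times$ is flat and surjective.

(ii) $\cM_c$ is smooth if and only if $X_c$ is smooth. In that case
\[
 \cM_c\simeq \Pic^{g-1}(X_c)-(\Theta_0\cup\cdots\cup\Theta_{L-1}),
\]
where the $\Theta_n$ are $L$ distinct translates of the theta divisor. The Hamiltonian vector fields of the $H_j$ form a basis of the translation invariant vector fields.

(iii) $\cM_c$ is irreducible if and only if $X_c$ is smooth at its points on the toric boundary. In that case $\cM_c$ is reduced, and is the complement of $L$ translates of the theta divisor in the compactified Jacobi variety of $X_c$. This case occurs whenever the $a_i$ are distinct and the $b_j$ are distinct.
\end{theorem}

It is natural to ask what survives when some $V_n$ vanish. The linearization does, but the dimension statement does not.

\begin{theorem}\label{degenerate}
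(i) For every $V\in\C^L$, with $c=\mu(V)$, the flows of the $H_j$ through $V$ are the images of one-parameter subgroups of $\Pic^0(X_c)$ under a rational map $\Pic^0(X_c)\dashrightarrow\cM_c$. In particular, every solution of \eqref{LV} is meromorphic on $\C$.

(ii) We have $\dim\cM_0\geq L-N+1-\lfloor L/N\rfloor$. This exceeds $g$ when $N\geq3$, $L\geq2N$ and $L\neq2N+1$.
\end{theorem}

We use an $L$ by $L$ Lax matrix that is linear in the spectral parameters, and factor the eigenvector map as
\[
 V\ \longmapsto\ \text{equivariant sheaf on a plane curve}
 \ \longmapsto\ \text{chain of sheaves on }X_c .
\]
The first arrow is an equivariant form of Beauville's correspondence \cite{Beau}. Cyclic symmetries of his system were studied in \cite{IVY2}, and equivariant or stacky sheaves were used for dimers in \cite{GI,TWZ}. The second arrow is the usual passage from orbifold sheaves to parabolic sheaves \cite{Bis}. We prove the versions we need, which allow arbitrary singularities.

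In \S2 we construct the spectral curve and the first arrow. In \S3 we construct the second arrow and study the level sets. In \S4 we linearize the flows and prove the two theorems. Two computations are deferred to the appendices.

We do not determine the exact dimensions of the level sets over $\Sigma-\Sigma^\times$. The conjecture on gauge matrices in \cite{Inoue} is neither used nor addressed.

\section{Equivariant sheaves and eigenvector map}

\subsection{Preliminary}

All parameter schemes $T$ are of finite type over $\C$, and families of sheaves are flat over $T$. Besides standard facts on curves, we use two results.

\begin{proposition}[\cite{AK,AIK}]\label{AIK}
Let $X$ be an integral projective curve of arithmetic genus $g$ with planar singularities. The torsion-free sheaves of rank one on $X$ with $\chi=0$ have a projective moduli scheme $\bar J(X)$, the compactified Jacobi variety. It is integral of dimension $g$, and equals $\Pic^{g-1}(X)$ if $X$ is smooth.
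\end{proposition}

\begin{proposition}[{\cite[\S4]{KL}, \cite{Bez}}]\label{KL}
Let $R=\C[[\tau]][\eta]/(f)$, where $f$ is a squarefree monic polynomial of degree $m$ with $f\equiv\eta^m \bmod\tau$. Let $\delta$ be the codimension of $R$ in its normalization. Consider the variety of fractional ideals of $R$, and the variety of flags of fractional ideals
\[
 I_0\subset I_1\subset\cdots\subset I_m=\tau^{-1}I_0,\qquad \dim I_{k+1}/I_k=1 .
\]
Each is a countable union of projective varieties and has dimension $\delta$.
\end{proposition}
These two varieties are the affine Springer fibres of $\eta\in\mathfrak{gl}_m(\C[[\tau]])$ in the affine Grassmannian and in the affine flag variety.

\subsection{Integrals of motion and spectral curve}

Let $\bS$ be the shift $(\bS\psi)_n=\psi_{n+1}$, and let $\bV$ be the diagonal operator with entries $V_n$. We use Bogoyavlensky's Lax operator in the homogeneous form
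\[
 \bQ=x\,\bS+y\,\bV\bS^{-p},\qquad F_V(x,y,z)=\Det(z-\bQ).
\]
The determinant is taken on $L$-periodic sequences. Give $x,y,z$ the weights $1,-p,0$ in $\Z/L\Z$. This defines an action of the cyclic group $G$ of order $L$ on $\PP^2$ and on $\cO(1)$.

\begin{lemma}\label{F}
(i) $F_V$ is $G$-invariant, $F_V(x,0,z)=z^L-x^L$, and
\begin{equation}\label{edges}
 F_V(x,y,0)=-\prod_{i}\bigl(x^{L/d}-a_i(-y)^{L/d}\bigr),\qquad
 F_V(0,y,z)=\prod_{j}\bigl(z^{L/e}-b_jy^{L/e}\bigr).
\end{equation}
(ii) For each $j\geq1$ at most one invariant monomial of degree $L$ has degree $j$ in $y$. Exactly $g$ invariant monomials of degree $L$ are divisible by $xyz$.
\end{lemma}
\pf
(i) Expand the determinant over families of disjoint cycles in $\Z/L\Z$ with steps $n\to n+1$ and $n\to n-p$. A family with $i$ and $j$ such steps contributes to $x^iy^jz^{L-i-j}$, and $i\equiv pj \bmod L$. The three restrictions are characteristic polynomials of weighted permutation matrices; for $z=0$ use $\bQ=(x+y\bV\bS^{-N})\bS$.

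(ii) For $j\geq1$ the exponent $i$ must be the residue $r_j\in[0,L-1]$ of $pj$. So we count the $j$ with $0<j<L$, $r_j>0$ and $j+r_j<L$. The $e-1$ values with $L\,|\,pj$ and the $d-1$ other values with $L\,|\,Nj$ do not qualify. For each of the remaining $2g$ values, exactly one of $j$ and $L-j$ qualifies. $\square$

Write
\begin{equation}\label{fj}
 F_V=z^L-x^L-\sum_{j\geq1}f_j\,x^{r_j}y^jz^{L-j-r_j},
\end{equation}
with $f_j=0$ if there is no such monomial. Let $J$ be the set of the $g$ indices whose monomials are divisible by $xyz$, and put $H_j=f_j$ for $j\in J$. Then $H_j$ is homogeneous of degree $j$, and $H_1=\sum V_n$. The other $f_j$ are polynomials in the $a_i$ or in the $b_i$. Hence each $c\in\Sigma$ defines a polynomial $F_c$, and $F_V=F_{\mu(V)}$. We put
\[
 C=C_c=\{F_c=0\}\subset\PP^2,\qquad q:C\to X=X_c=C/G\ \subset\ \PP^2/G .
\]
The {\em toric boundary} of $X$ is the image of $C\cap\{xyz=0\}$.

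We use three charts of $\PP^2/G$. The quotient of $\{xz\neq0\}$ is $\Spec\C[t,u^{\pm1}]$, where
\[
 t=x^py/z^N,\qquad u=x^L/z^L .
\]
The quotients of $\{xy\neq0\}$ and $\{yz\neq0\}$ are $\Spec\C[\tau_a,\eta_a^{\pm1}]$ and $\Spec\C[\tau_b,\eta_b^{\pm1}]$, where
\[
 \tau_a=(z/x)^d(y/x)^{k},\quad \eta_a=(-x/y)^{L/d},\qquad
 \tau_b=(x/z)^e(y/z)^{k'},\quad \eta_b=(z/y)^{L/e}.
\]
Here $k$ and $k'$ are chosen to make $\tau_a$ and $\tau_b$ invariant. Up to units of these two charts,
\begin{equation}\label{units}
 t\sim\tau_a^{-N/d},\quad u\sim\tau_a^{-L/d};\qquad
 t\sim\tau_b^{p/e},\quad u\sim\tau_b^{L/e}.
\end{equation}

\begin{lemma}\label{curve}
For every $c\in\Sigma$, $C$ is reduced and $X$ is integral of arithmetic genus $g$. The image of $C\cap\{y=0\}$ is one smooth point $P$ with local coordinate $t$, and $q^*P$ is the divisor of $y$. If $c\in\Sigma^\times$, then $X$ has planar singularities.
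\end{lemma}
\pf
The line $y=0$ meets $C$ transversally in $L$ smooth points, which form a free $G$-orbit. Every component of $C$ meets this line. Hence $C$ is reduced and $G$ permutes its components transitively. In the first chart $X$ has an equation $1-u+O(t)=0$, which gives the claims on $P$.

The space $H^1(\cO_C)\simeq H^2(\PP^2,\cO(-L))$ has as a basis the inverses of the monomials of degree $L$ divisible by $xyz$. Its invariant part $H^1(\cO_X)$ has dimension $g$ by Lemma \ref{F}. If $c\in\Sigma^\times$, then $C$ misses the three coordinate vertices, so the three smooth charts cover $X$. $\square$

\subsection{Eigenvector map}

Fix $c\in\Sigma$. A {\em spectral sheaf} is a $G$-equivariant torsion-free sheaf $\cF$ on $C$, of rank one on each component, such that
\[
 H^0(\cF(-1))=H^1(\cF(-1))=0 .
\]
If $F_V=F_c$, let $\cF_V$ be the sheaf generated by sections $\psi_n$ of weight $-n$, for $n\in\Z/L\Z$, with the relations
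\begin{equation}\label{relation}
 z\psi_n=x\psi_{n+1}+yV_n\psi_{n-p}.
\end{equation}

\begin{proposition}\label{eigen}
The map $V\mapsto\cF_V$ is a bijection from the $T$-points of the scheme $\{V\,|\,F_V=F_c\}$ to the families of spectral sheaves over $T$, taken up to isomorphism locally on $T$.
\end{proposition}
\pf
As $F_c$ is monic in $z$, the projection $\pi=[x:y]:C\to\PP^1$ is finite and flat of degree $L$. If $F_V=F_c$, we let $z$ act on $\bigoplus_n\cO_{\PP^1}\psi_n$ by \eqref{relation}. By the Cayley-Hamilton theorem this is a sheaf on $C$, and it is $\cF_V$. It is torsion-free. It has rank one because $F_c$ is squarefree, and the cohomology vanishes because $\pi_*\cF_V(-1)=\cO(-1)^L$.

Conversely, let $\cF$ be a family of spectral sheaves. Then $\pi_*\cF$ is locally free of rank $L$, and it is trivial on each fibre $\PP^1$ by the vanishing of cohomology. So $\pi_*\cF=\cO_{\PP^1}\boxtimes W$ for a vector bundle $W$ on $T$, and $z$ acts as $x\alpha+y\beta$ with $\alpha,\beta\in\mathrm{End}\,W$. The sheaf $\cF$ is invertible near $y=0$, so $\Det(z-x\alpha-y\beta)=F_c$ holds near $y=0$, and therefore identically. In particular $\alpha^L=1$.

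Let $W_n\subset W$ be the part of weight $-n$. Equivariance gives $\alpha W_n\subset W_{n+1}$ and $\beta W_n\subset W_{n-p}$. As $\alpha$ is invertible, each $W_n$ has rank one. Choose a local generator $\psi_0$ of $W_0$ and put $\psi_n=\alpha^n\psi_0$. Then $\beta\psi_n=V_n\psi_{n-p}$ for functions $V_n$ that do not depend on the choice of $\psi_0$. This is the inverse map. $\square$

\section{Study of the level sets}

In \S\S3.1--3.3 we fix $c=(a,b,H)\in\Sigma^\times$.

\subsection{Chains of sheaves}

Let $\fa$ and $\fb$ be the Cartier divisors $\tau_a=0$ and $\tau_b=0$ on $X$. They are disjoint, and \eqref{edges} gives
\begin{equation}\label{ab}
 \fa=\Spec\C[\eta_a]\big/\textstyle\prod_i(\eta_a-a_i),\qquad
 \fb=\Spec\C[\eta_b]\big/\textstyle\prod_j(\eta_b-b_j).
\end{equation}
For $n\in\Z$ let $A_n\in\fa$ be the point $\eta_a=a_n$, and let $B_n\in\fb$ be the point $\eta_b=b_n$. The toric boundary consists of these points and $P$.

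A {\em chain} is a sequence $(E_n)_{n\in\Z}$ of torsion-free sheaves of rank one on $X$, identified with one another outside $\fa\cup\fb$, such that
\begin{align*}
 &E_n\subset E_{n+1},\quad E_{n+d}=\tau_a^{-1}E_n &&\text{near }\fa,\\
 &E_n\supset E_{n+1},\quad E_{n+e}=\tau_bE_n &&\text{near }\fb .
\end{align*}
By \eqref{units}, $E_{n+L}=uE_n$. The chain has {\em type $c$} if for all $n$ the quotient $E_{n+1}/E_n$ near $\fa$ has length one and lies at $A_n$, and the quotient $E_n/E_{n+1}$ near $\fb$ has length one and lies at $B_n$. In a family we require these quotients to be line bundles on $\{A_n\}\times T$ and $\{B_n\}\times T$. The chain is {\em admissible} if
\[
 H^0(E_n(-P))=H^1(E_n(-P))=0\qquad\text{for all }n .
\]

\begin{proposition}\label{chains}
The $T$-points of $\cM_c$ correspond bijectively to the families of admissible chains of type $c$ over $T$, taken up to isomorphism locally on $T$.
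\end{proposition}
\pf
Let $\cF$ be an equivariant torsion-free sheaf of rank one on $C$. Denote by $\cF_m$ the part of weight $m$ of $q_*\cF$, and put
\[
 E_n=(x/z)^n\cF_{-n}.
\]
These sheaves coincide where $x/z$ is a unit. Near $\fa$ the function $z/x$ is regular and $y/x$ is a unit. Near $\fb$ the function $x/z$ is regular and $y/z$ is a unit. It follows that $(E_n)$ is a chain.

Conversely, given a chain, form $\bigoplus_{n\bmod L}(x/z)^{-n}E_n$. Near $\fa$ it is stable under $z/x$. It is also stable there under $(y/x)^{\pm1}$, because $y/x=t(x/z)^{-N}$ and $tE_n=E_{n+N}$ by \eqref{units}. Near $\fb$ it is stable under $x/z$, and under $(y/z)^{\pm1}$ because $y/z=t(x/z)^{-p}$ and $tE_n=E_{n+p}$. On the remaining chart it is stable under $(x/z)^{\pm1}$ and $y/z=t(x/z)^{-p}$. So it is $q_*\cF$ for an equivariant sheaf $\cF$. The two constructions are inverse to each other and preserve flatness over $T$.

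Since $\cO_C(-1)\simeq q^*\cO_X(-P)$, we have
\[
 H^i(\cF(-1))\simeq\bigoplus_{n\bmod L}H^i(E_n(-P)).
\]
By Proposition \ref{eigen}, admissible chains therefore correspond to the $V$ with $F_V=F_c$.

It remains to compute the quotients for $\cF=\cF_V$. Near $\fb$, the quotient $E_n/E_{n+1}$ is the part of weight $-n$ of $\cF/(x/z)\cF$. Modulo $x$, \eqref{relation} reads $\psi_m=V_m(y/z)\psi_{m-p}$. Thus $\cF/(x/z)\cF$ is the direct sum over $m\bmod e$ of the modules
\[
 \bigl(\cO_T[(y/z)^{\pm1}]\big/(\eta_b-b_m(V))\bigr)\,\psi_m .
\]
The $m$-th summand contains each weight congruent to $-m$ modulo $e$ exactly once. Hence $E_n/E_{n+1}$ is free of rank one over $\cO_T$, with $\tau_b$ acting by $0$ and $\eta_b$ by $b_n(V)$.

Near $\fa$, the quotient $E_{n+1}/E_n$ is the part of weight $-n-1$ of $\cF/(z/x)\cF$. Here the relations are $\psi_{m+1}=-V_m(y/x)\psi_{m+1-N}$. The same argument shows that the quotient is free of rank one, with $\tau_a$ acting by $0$ and $\eta_a$ by $a_n(V)$. So the chain has type $c$ exactly when $V\in\cM_c$. $\square$

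\begin{lemma}\label{twist}
(i) Every chain of type $c$ becomes admissible after tensoring with a suitable line bundle on $X$.

(ii) For every $m\in\Z$ there is an admissible chain of type $c$ with $E_m$ invertible.
\end{lemma}
\pf
(i) All the $E_n$ have the same Euler characteristic. After a twist by a multiple of $P$ we may assume that $I=E_n(-P)$ has $\chi(I)=0$. Choose $k$ with $H^0(I(-kP))=0$, so that $h^1(I(-kP))=k$. By Serre duality, adding a general smooth point lowers a nonzero $h^1$ by one. After $k$ steps we obtain $\cL\in\Pic^0(X)$ such that $I\otimes\cL$ has no cohomology. This condition on $\cL$ is open and $\Pic^0(X)$ is irreducible, so one $\cL$ works for $n=0,\dots,L-1$.

(ii) Put $E_m=\cO_X$, and define the ideals
\begin{align*}
 E_{m-i}&=\bigl(\tau_a,\ (\eta_a-a_{m-1})\cdots(\eta_a-a_{m-i})\bigr)
 &&\text{near }\fa,\quad 0\leq i\leq d,\\
 E_{m+i}&=\bigl(\tau_b,\ (\eta_b-b_{m})\cdots(\eta_b-b_{m+i-1})\bigr)
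 &&\text{near }\fb,\quad 0\leq i\leq e .
\end{align*}
By \eqref{ab} they extend periodically to a chain of type $c$. Now apply (i). $\square$

\subsection{Curves smooth along the boundary}

Suppose that all $A_n$ and $B_n$ are smooth points of $X$. This is automatic when the $a_i$ are distinct and the $b_j$ are distinct, since the Cartier divisors \eqref{ab} are then reduced. Define divisors $D_n$ by
\[
 D_0=0,\qquad D_{n+1}=D_n+A_n-B_n,
\]
and put
\[
 \Theta_n=\{I\in\bar J(X)\ |\ H^0(I(D_n))\neq0\}.
\]
As $D_{n+L}=D_n-\dv u$, the set $\Theta_n$ depends only on $n$ modulo $L$.

\begin{proposition}\label{iso}
The map $V\mapsto E_0(-P)$ is an isomorphism of schemes
$\cM_c\simeq\bar J(X)-\bigcup_n\Theta_n$. In particular $\cM_c$ is integral.
\end{proposition}
\pf
In a family of chains of type $c$, all the $E_n$ are invertible near $\fa\cup\fb$. The condition on the quotients then forces $E_{n+1}=E_n(A_n-B_n)$, that is, $E_n=E_0(D_n)$. Conversely, this formula defines a family of chains of type $c$ for any family $E_0$, because $\fa=\sum_{i\bmod d}A_i$ and $\fb=\sum_{j\bmod e}B_j$. The chain is admissible exactly when $E_0(-P)$ has $\chi=0$ and avoids all the $\Theta_n$. Propositions \ref{chains} and \ref{AIK} and Lemma \ref{twist} complete the proof. $\square$

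\begin{lemma}\label{distinct}
The divisors $D_0,\dots,D_{L-1}$ are pairwise linearly inequivalent.
\end{lemma}
The proof is in Appendix A.

\subsection{General curves}

Let $\nu:X'\to X$ be the normalization and let $g'$ be the genus of $X'$. Then $g=g'+\sum_Q\delta_Q$, where the sum runs over the singular points of $X$.

\begin{proposition}\label{dimension}
$\cM_c$ is nonempty of pure dimension $g$.
\end{proposition}
\pf
It is nonempty by Lemma \ref{twist}. The variety $\Sigma^\times$ is smooth of dimension $d+e-1+g=L-g$, so every component of $\cM_c$ has dimension at least $g$.

For the upper bound, take a chain of type $c$, and let $E'$ be the line bundle $\nu^*E_0/\text{torsion}$. For some $m$ the bundle $E'(-mP)$ has degree $g'$, and hence has a nonzero section. Dividing by this section, we regard the $E_n$ as sheaves of fractional ideals. On the smooth locus of $X$ we then have
\[
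 E_0=\cO(mP+Q_1+\cdots+Q_r),\qquad r\leq g',
\]
and there $E_0$ and the type determine all the $E_n$.

At a singular point $Q\notin\fa\cup\fb$ the chain is one fractional ideal of the completed local ring. At a singular point $Q\in\fa$, let $m_Q$ be the number of $i\in\Z/d\Z$ with $A_i=Q$. By \eqref{ab} and the Weierstrass preparation theorem, the completed local ring has the form in Proposition \ref{KL}, with $\tau=\tau_a$ and degree $m_Q$. The type prescribes which inclusions $E_n\subset E_{n+1}$ are strict at $Q$. So the chain at $Q$ is equivalent to a flag as in that proposition. The same holds for $Q\in\fb$.

Consequently all chains of type $c$ occur in countably many algebraic families whose bases have dimension at most $g'+\sum\delta_Q=g$. In each base the admissible chains form an open subset, which maps to $\cM_c$ by Proposition \ref{chains}. The images cover $\cM_c$. Since $\C$ is uncountable, $\dim\cM_c\leq g$. $\square$

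\begin{proposition}\label{reducible}
If $X$ is singular at a point of $\fa\cup\fb$, then $\cM_c$ is reducible.
\end{proposition}
\pf
Let the point be $Q=A_m$ or $Q=B_m$. Let $U_n\subset\cM_c$ be the set where $E_n$ is invertible at $Q$. It is open, and it is nonempty by Lemma \ref{twist}(ii). At $Q$, one of $E_m$ and $E_{m+1}$ has colength one in the other. If both were invertible, the maximal ideal of $Q$ would be principal and $Q$ would be smooth. Hence $U_m$ and $U_{m+1}$ are disjoint. $\square$

\subsection{The zero level}

\begin{proposition}\label{zero}
Theorem \ref{degenerate}(ii) holds.
\end{proposition}
\pf
Restrict to the subspace $V_1=\cdots=V_p=0$, of dimension $L-p$, and expand $F_V$ over families of disjoint cycles. No step $n\to n-p$ of nonzero weight crosses the gap between the sites $0$ and $1$, and the step $0\to1$ is used at most once. So only monomials $x^iy^jz^{L-i-j}$ with $i-pj\in\{0,L\}$ occur. If $i-pj=L$, the monomial is $x^L$. If $i=pj$, then $Nj\leq L$.

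Thus on this subspace the condition $F_V=z^L-x^L$ amounts to $\lfloor L/N\rfloor$ homogeneous equations. By \eqref{edges} it implies $\mu(V)=0$. This proves the bound.

Write $L=kN+r$ with $0\leq r<N$. Then
\[
 2(L-p-k-g)=(k-2)(N-2)+r+d+e-3 .
\]
Let $N\geq3$ and $k\geq2$. The right side is positive if $r=0$ (because then $d=N$), if $r\geq2$, and if $r=1$ and $k\geq3$. $\square$

\section{Integrability of LV($N,L$)}

\subsection{Poisson structure and Lax equations}

The matrix $(\{\log V_n,\log V_m\})$ is circulant, with eigenvalues
\[
 2\sum_{k=1}^p(\zeta^k-\zeta^{-k})=2\zeta^{-p}(\zeta^N-1)(1+\zeta+\cdots+\zeta^{p-1}),
 \qquad \zeta^L=1 .
\]
An eigenvalue vanishes exactly when $\zeta^d=1$ or $\zeta^e=1$. The kernel is therefore spanned by the $d$-periodic and the $e$-periodic vectors, and has dimension $d+e-1=L-2g$. Hence the $a_i$ and $b_j$ are Casimir functions. On $(\C^\times)^L$ the Poisson tensor has rank $2g$, and their differentials span its kernel.

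The Lax form and the involutivity of the integrals are known \cite{Bogo,Suris}. We derive the precise form that we need. Regard $\bQ$ as an operator on all sequences $(\psi_n)_{n\in\Z}$. For $k\geq1$ expand
\begin{equation}\label{expand}
 (x^py)^{-k}\bQ^{kN}=\sum_{j}\alpha^{(j)}(x/y)^j\bS^{jN}=\bM_++\bM_- .
\end{equation}
Here the $\alpha^{(j)}$ are periodic diagonal operators, $\bM_+$ is the sum over $j\geq0$, and $\bM_-$ is the sum over $j<0$. Put
\[
 h_k=\frac1{kN}\sum_{n=1}^L\alpha^{(0)}_n .
\]

\begin{lemma}\label{Lax}
$\{\bQ,h_k\}=2[\bM_+,\bQ]$.
\end{lemma}
\pf
Write $\alpha_n=\alpha_n^{(0)}$. The commutator $[\bM_+,\bQ]$ contains only powers $\bS^{jN+1}$ with $j\geq-1$. It equals $-[\bM_-,\bQ]$, which contains only those with $j\leq-1$. Hence
\[
 [\bM_+,\bQ]=y\dot\bV\bS^{-p},\qquad \dot V_n=V_n(\alpha_n-\alpha_{n-p}).
\]
Now set $x=y=1$ and $R=\bQ^{kN-1}$. Then $\rho_n:=V_n\,\partial h_k/\partial V_n=V_nR_{n-p,n}$. The diagonal entries of $\bQ R=R\bQ$ give
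\[
 \alpha_n=R_{n+1,n}+\rho_n,\qquad \alpha_{n+1}=R_{n+1,n}+\rho_{n+N}.
\]
Summing the differences, we get $\alpha_n-\alpha_{n-p}=\sum_{l=1}^p(\rho_{n+l}-\rho_{n-l})$. By \eqref{bracket} this says $\{V_n,h_k\}=2\dot V_n$. $\square$

\begin{lemma}\label{algebra}
The $h_k$ and the coefficients $f_j$ of \eqref{fj} generate the same subalgebra of $\C[V]$.
\end{lemma}
The proof is in Appendix B.

Lemma \ref{Lax} gives $\{F_V,h_k\}=0$, so by Lemma \ref{algebra} the $H_j$ are in involution. Write $\partial_h=\{\,\cdot\,,h\}$. Lemma \ref{algebra} also shows that along any level set each $\partial_{H_j}$ is a linear combination of the $\partial_{h_k}$, and conversely, with coefficients that depend only on the level.

\subsection{Linearization}

Let $V\in\C^L$ be arbitrary, and put $c=\mu(V)$ and $X=X_c$. Let $U_V\subset\Pic^0(X)$ be the set of $\cL$ for which $\cF_V\otimes q^*\cL$ is a spectral sheaf. It is a Zariski open neighbourhood of the origin. Proposition \ref{eigen} gives a morphism
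\[
 o_V:U_V\to\C^L,\qquad \cF_{o_V(\cL)}\simeq\cF_V\otimes q^*\cL .
\]
The polynomial $F$ is constant on the image, so the $a_i$ and $b_j$ take finitely many values there. As $U_V$ is integral, $o_V$ maps to $\cM_c$.

Let $\varepsilon^2=0$. For $k\geq1$ let $\cL_\varepsilon$ be the line bundle on $X\times\Spec\C[\varepsilon]$ whose sections are the functions $\phi$, regular away from $P$, for which $(1-\varepsilon t^{-k})\phi$ is regular at $P$. It defines a tangent vector $\kappa_k\in H^1(\cO_X)$ to $\Pic^0(X)$. The $\kappa_k$ span $H^1(\cO_X)$, because $X-P$ is affine and $t$ is a local coordinate at $P$.

\begin{proposition}\label{linear}
The differential of $o_V$ at the origin sends $2\kappa_k$ to $\partial_{h_k}(V)$. Its image is the span of the $\partial_{H_j}(V)$, $j\in J$.
\end{proposition}
\pf
This is the Baker-Akhiezer argument of \cite{Kri}, taken to first order. From $z\psi=\bQ\psi$ and \eqref{expand} we have $t^{-k}\psi=(\bM_++\bM_-)\psi$. Put $\psi'=\psi+\varepsilon\bM_+\psi$. Then $\psi'_n$ has weight $-n$ and is regular where $y\neq0$. Also
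\[
 (1-\varepsilon t^{-k})\psi'=\psi-\varepsilon\bM_-\psi
\]
is regular near $y=0$. So the $\psi'_n$ are global sections of $\cF_V\otimes q^*\cL_\varepsilon$. They form a basis, since they do so modulo $\varepsilon$. They satisfy
\[
 z\psi'=(\bQ+\varepsilon[\bM_+,\bQ])\psi' .
\]
Proposition \ref{eigen} and Lemma \ref{Lax} now give $o_V(\cL_\varepsilon)=V+\frac12\varepsilon\,\partial_{h_k}(V)$. The second claim follows from the last paragraph of \S4.1. $\square$

\noindent{\em Proof of Theorem \ref{degenerate}.}
Part (ii) is Proposition \ref{zero}. For (i), fix $j\in J$. Proposition \ref{linear} provides $\kappa\in H^1(\cO_X)$, depending only on $c$ and $j$, such that $\mathrm{d}o_{V'}(\kappa)=\partial_{H_j}(V')$ for every $V'\in\cM_c$. We have $o_V(\cL\otimes\cL')=o_{o_V(\cL)}(\cL')$. Hence $s\mapsto o_V(\exp s\kappa)$ is the integral curve of $\partial_{H_j}$ through $V$. It is the composite of an entire curve in $\Pic^0(X)$ with a rational map that is regular at the origin, so it is meromorphic on $\C$. $\square$

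\subsection{Proof of Theorem \ref{main}}

The first claim of (i) is Proposition \ref{dimension}. Flatness follows because $(\C^\times)^L$ and $\Sigma^\times$ are smooth and all fibres have dimension $g=L-\dim\Sigma^\times$. Part (iii) follows from Propositions \ref{iso} and \ref{reducible}.

We turn to (ii). Suppose that $X$ is smooth. Proposition \ref{iso} gives the isomorphism, so $\cM_c$ is smooth. The theta divisor is a principal polarization, so the $\Theta_n$ are distinct by Lemma \ref{distinct}. Tensoring $\cF_V$ with $q^*\cL$ tensors the chain with $\cL$. The isomorphism therefore turns $o_V$ into a translation. By Proposition \ref{linear}, the $g$ fields $\partial_{H_j}$ are translation invariant and span the tangent space.

Suppose that $X$ is singular. By \eqref{ab} we can choose points $A'_i$ and $B'_j$ of $X'$ over $A_i$ and $B_j$ such that
\[
 \nu^*\fa=\sum_{i\bmod d}A'_i,\qquad \nu^*\fb=\sum_{j\bmod e}B'_j .
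\]
Define $D'_n$ from these points as in \S3.2. For any line bundle $E'$ on $X'$, the sheaves $\nu_*(E'(D'_n))$ form a chain of type $c$. By Lemma \ref{twist}(i) and the projection formula, we can choose $E'$ so that it is admissible. Let $V\in\cM_c$ be the corresponding point.

This chain is unchanged, up to isomorphism, by tensoring with any $\cL$ in the kernel of $\nu^*:\Pic^0(X)\to\Pic^0(X')$. That kernel has dimension $g-g'>0$, and $o_V$ is constant on it. By Proposition \ref{linear}, the vectors $\partial_{H_j}(V)$ are linearly dependent. By \S4.1, some nontrivial combination of the $\mathrm{d}H_j$ at $V$ is then a combination of differentials of the $a_i$ and $b_j$. So $\mathrm{d}\mu$ is not surjective at $V$, and $\dim T_V\cM_c>g$. By (i), $V$ is a singular point of $\cM_c$. This proves (ii).

Finally, the Poisson tensor has generic rank $2g$, and the $H_j$ are in involution. By (i) the components of $\mu$ contain $L-g$ independent functions. Thus LV($N,L$) is Liouville integrable. By generic smoothness $\cM_c$ is smooth for general $c$, so (ii) applies to the general level set. Hence LV($N,L$) is algebraic completely integrable. $\square$

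\subsection{Example: LV($2,4$)}

Reducible level sets do occur. For LV($2,4$) we have $g=1$, $a_1=V_1V_3$ and $a_0=V_2V_4$. In the coordinates $\tau=z^2/(xy)$ and $\eta=x^2/y^2$ the curve $X$ is
\[
 \eta\tau^2-H_1\eta\tau=(\eta-a_0)(\eta-a_1).
\]
It is singular on $\tau=0$ exactly when $a_0=a_1$ and $H_1=0$. The level set is then the curve $(V_1+V_2)(V_1V_2+a_0)=0$ in $(\C^\times)^2$, in agreement with Theorem \ref{main}(iii).

\subsection*{Appendix A ~ Proof of Lemma \ref{distinct}}

Suppose that $\dv\phi=\sum_{i=n}^{n+k-1}(B_i-A_i)$ for a rational function $\phi$ on $X$, with $0<k<L$. Write
\[
 k=ek_1+\beta=dk_2-\alpha,\qquad 0\leq\beta<e,\quad 0\leq\alpha<d .
\]
Then $\dv\phi=k_1\fb-k_2\fa+A'+B'$, where $A'<\fa$ and $B'<\fb$ are effective divisors of degrees $\alpha$ and $\beta$.

On $C$, the divisors $q^*\fa$ and $q^*\fb$ are cut out by $z^d$ and $x^e$. So $\Phi=\phi\,z^{dk_2}x^{-ek_1}$ is a regular section of $\cO_C(\alpha+\beta)$ with divisor $q^*(A'+B')$. Since $\alpha+\beta<L$, it is the restriction of a unique form of degree $\alpha+\beta$, and this form has weight $-ek_1$.

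Let $x^iy^jz^l$ be a monomial of $\Phi$, so that $i-pj\equiv-ek_1\bmod L$. Reducing modulo $e$ gives $e\,|\,i$. Reducing modulo $d$, where $p\equiv-1$, gives $\alpha+\beta-l\equiv-ek_1$, and so $d\,|\,l$. If $x$ divided $\Phi$, then $x^e$ would divide it and we would have $B'\geq\fb$. So $x\nmid\Phi$, and likewise $z\nmid\Phi$.

The nonzero binary form $\Phi(0,y,z)$ vanishes on the preimage of $B'$ in the line $x=0$. This preimage has length $\beta L/e$, so $\beta L/e\leq\alpha+\beta$. Similarly $\alpha L/d\leq\alpha+\beta$. As $L/d\geq2$ and $L/e\geq2$, we obtain
\[
 \beta\leq\beta(L/e-1)\leq\alpha\leq\alpha(L/d-1)\leq\beta .
\]
If $\alpha=\beta>0$, then $d=e=L/2$. This is impossible, since $d$ and $e$ are coprime and $L\geq3$. So $\alpha=\beta=0$, and $\Phi$ is a nonzero constant of weight $-k$. Then $L\,|\,k$, a contradiction. $\square$

\subsection*{Appendix B ~ Proof of Lemma \ref{algebra}}

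With $k_j=\lfloor pj/L\rfloor\in[0,p]$, formula \eqref{fj} becomes
\[
 f:=F_V/z^L=1-u-\sum_jf_j\,t^ju^{-k_j}.
\]
Let $w(t)\in1+t\,\C[V][[t]]$ be the root of $f$ as a function of $u$. Then $w=1-\sum_jf_jt^jw^{-k_j}$. The coefficient of $t^j$ in $-\log w$ is therefore $f_j$ plus a polynomial in $f_1,\dots,f_{j-1}$. So it suffices to prove
\[
 -\log w=\sum_{k\geq1}h_kt^k .
\]
We compute the constant term in $u$ of $\log f\in\C[V]((u))[[t]]$ in two ways.

First divide the polynomial $u^pf$ by $w-u$. This gives
\[
 f=w\,(1-u/w)\,f_-,\qquad f_-\in1+tu^{-1}\C[V][u^{-1}][[t]] .
\]
The logarithms of the last two factors contain only positive and only negative powers of $u$, respectively. Hence the constant term is $\log w$.

Next set $z=1$, so that $\log f=-\sum_{m\geq1}\Tr\bQ^m/m$, with traces taken on $L$-periodic sequences. A closed walk in $\Z/L\Z$ with $i$ steps $+1$ and $j$ steps $-p$ contributes a multiple of $x^iy^j=t^ju^{(i-pj)/L}$. The constant term in $u$ thus comes from the walks that close up in $\Z$. For these, $m=kN$ and $j=k$. By \eqref{expand} they contribute $-\sum_kh_kt^k$. $\square$

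\end{document}
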